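# A SHORT PROOF OF THE FINITE HORIZON THEOREM FOR PSEUDO-MARGINAL ALGORITHMS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the main theorem of Andrieu and Roberts [*Ann. Statist.* **37** (2009) 697–725], according to which a pseudo-marginal chain with accurate enough weights approaches equilibrium almost as quickly as the marginal chain. The argument iterates one elementary inequality and needs no truncation of the weights or of the state space. It also yields an explicit bound for every sample size, and shows that the tolerance on the initial weight need not depend on the mixing time. Two examples show that the correction terms cannot be removed.

**1. Introduction.** Suppose that we wish to sample from a distribution $\pi(d\theta)$ whose density cannot be evaluated, but can be estimated without bias from $N$ auxiliary variables $Z$. The *pseudo-marginal* algorithm [3, 4] runs a Metropolis–Hastings (MH) update with the estimates in place of the density, and keeps the current estimate until a proposal is accepted. Its equilibrium distribution has marginal $\pi$ for every $N$. One would like to know that, for large $N$, it also converges about as fast as the *marginal* algorithm, which uses the true density.

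Andrieu and Roberts establish this in their main result ([3], Theorem 6), assuming only that the marginal chain is ergodic and that the estimates are consistent at each $\theta$. Their acceptance ratio contains a quotient of two random weights. To control it they introduce three families of subsets of the parameter space on which the weights behave well, and two intermediate transition probabilities. Three lemmata and a proposition then lead to a telescoping estimate.

The closest later work is that of Andrieu and Vihola [2]. They bound the loss of acceptance probability at stationarity by the mean absolute deviation of the weights ([2], Proposition 2 and Corollary 4), and compare the two chains over finite horizons in order to prove convergence of asymptotic variances ([2], Section 4). We borrow this measure of error. The lower bound in (3.2) below is also theirs, and appears already in [3], equation (5.1). Couplings of exact and approximate MH chains are studied in [6], rates of convergence through weak Poincaré inequalities in [1], and bounds explicit in time and in $N$ for independent proposals in [5]. We know of no proof of the theorem in its full generality other than the original one.

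Our approach is to multiply by the current weight *before* comparing the two algorithms. The quotient then disappears, and the error in one step is linear in the weights and arises only when the marginal algorithm accepts. Linearity removes the need for good sets. The second property means that the initial weight is paid for once, however long the chain is run.

Section 2 fixes the notation, and Section 3 contains the whole proof. Lemma 1 is the one-step inequality, Proposition 2 iterates it, and Theorem 3 lets $N$ grow. Corollary 4 is the theorem of [3], with a weaker condition on the initial state. The examples are in Section 4.

**2. Set up and notation.** All functions are assumed measurable. We write $a\wedge b=\min(a,b)$, $a^+=\max(a,0)$ and $\mu(f)=\int f\,d\mu$. For probability measures $\mu$ and $\nu$,

$$\|\mu-\nu\|:=\tfrac12\sup_{|f|\le1}|\mu(f)-\nu(f)|=\sup_{0\le f\le1}\{\nu(f)-\mu(f)\}.$$

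If a transition probability $\Pi$ leaves $\mu$ invariant, then $\|\Pi^k(x,\cdot)-\mu\|$ is nonincreasing in $k$, because $\Pi$ maps $[0,1]$-valued functions to $[0,1]$-valued functions.

2.1. *The weights.* Let $\Theta$ and $\mathsf Z$ be measurable spaces and $\pi$ a probability distribution on $\Theta$. For each $N$ we are given a probability kernel $Q^N_\theta(dZ)$ from $\Theta$ to $\mathsf Z^N$ and a weight function $\gamma^N:\Theta\times\mathsf Z^N\to[0,\infty)$. Put $\lambda^N:=|\log\gamma^N|\in[0,\infty]$.

(A1) For all $N$ and $\theta$, $Q_\theta^N(\gamma^N(\theta,\cdot))=1$.

In [3], $\gamma^N$ is a convex combination of Radon–Nikodym derivatives of a probability distribution $\pi_\theta$ with respect to conditional distributions of $Q_\theta^N$. Their first assumption is the absolute continuity needed to define these. Each derivative has conditional mean one, so that assumption implies ours. The extended target and the mean error of the weights are

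$$\tilde\pi^N(d\theta,dZ):=\pi(d\theta)Q_\theta^N(dZ)\gamma^N(\theta,Z),\qquad \Delta_N(\theta):=Q_\theta^N(|\gamma^N(\theta,\cdot)-1|)\le2.$$

2.2. *The algorithms.* Let $Q(\theta,d\vartheta)$ be a proposal kernel and $r(\theta,\vartheta)\in[0,\infty)$ a fixed version of the MH ratio for the target $\pi$ (see [7]). The marginal algorithm has transition probability

$$P(\theta,d\vartheta):=K(\theta,d\vartheta)+\rho(\theta)\delta_\theta(d\vartheta),$$

where $\alpha:=1\wedge r$, $K(\theta,d\vartheta):=\alpha(\theta,\vartheta)Q(\theta,d\vartheta)$ and $\rho(\theta):=1-K(\theta,\Theta)$.

Write $x=(\theta,Z)$ and $y=(\vartheta,Z')$ for points of $\Theta\times\mathsf Z^N$, and drop $N$ when it is fixed. The pseudo-marginal algorithm proposes from $S(x,dy):=Q(\theta,d\vartheta)Q^N_\vartheta(dZ')$ and accepts with probability

$$\tilde\alpha(x,y):=1\wedge\frac{r(\theta,\vartheta)\gamma(y)}{\gamma(x)}.$$

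Any convention may be used when $\gamma(x)=0$. Its transition probability $\tilde P=\tilde P_N$ acts by

$$\tilde Ph(x)=h(x)+\int S(x,dy)\,\tilde\alpha(x,y)\{h(y)-h(x)\}.\tag{2.1}$$

This is an MH update with target $\tilde\pi^N$, and so leaves $\tilde\pi^N$ invariant.

We compare it with the chain that makes the same proposals but ignores the weights (see [3], equation (4.12)):

$$\hat Ph(x):=h(x)+\int S(x,dy)\,\alpha(\theta,\vartheta)\{h(y)-h(x)\}.\tag{2.2}$$

We only apply $\hat P$ to functions bounded in absolute value by a multiple of $1+\gamma$. By (A1) these are integrable, and $\hat P$ preserves the class.

With $\bar h(\theta):=Q_\theta^N(h(\theta,\cdot))$, equation (2.2) reads $\hat Ph=\rho h+K\bar h$. Thus $\hat P$ acts as $P$ on functions of $\theta$ alone, and as multiplication by $\rho$ on functions with $\bar h=0$. Both classes are preserved, so splitting $h=\bar h+(h-\bar h)$ gives

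$$\hat P^kh=P^k\bar h+\rho^k(h-\bar h).\tag{2.3}$$

**3. Performance of the pseudo-marginal chain.** For $g:\Theta\times\mathsf Z^N\to[0,1]$ define

$$Tg:=\gamma g+(1-\gamma)^+.$$

Since $Tg-g=(\gamma-1)g+(1-\gamma)^+$, we have

$$\max(g,\gamma g)\le Tg\le g+|\gamma-1|.\tag{3.1}$$

The next lemma says that $T$ turns a step of $\tilde P$ into a step of $\hat P$, at a cost that does not involve the current weight.

LEMMA 1. *Under* (A1), *every* $g:\Theta\times\mathsf Z^N\to[0,1]$ *satisfies*

$$T\tilde Pg\ \ge\ \hat PTg-P\Delta_N.$$

PROOF. Fix $x,y$ and put $w=\gamma(x)$, $u=\gamma(y)$ and $m=w\tilde\alpha(x,y)=w\wedge ru$. Considering $r\le1$ and $r>1$ in turn, we see that

$$\alpha\min(w,u)\le m\le\alpha\max(w,u).\tag{3.2}$$

Hence $m-\alpha u$ and $\alpha w-m$ have the same sign, and their sum is $\alpha(w-u)$. As $0\le g\le1$,

$$(m-\alpha u)g(y)+(\alpha w-m)g(x)\ \ge\ -\alpha(u-w)^+\ \ge\ -\alpha\{(u-1)^++(1-w)^+\}.$$

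Substituting $(u-1)^+=|u-1|-(1-u)^+$ and rearranging,

$$m\{g(y)-g(x)\}\ \ge\ \alpha\{Tg(y)-Tg(x)\}-\alpha|u-1|.$$

Integrate with respect to $S(x,dy)$. By (2.1) the left-hand side becomes $\gamma(\tilde Pg-g)=T\tilde Pg-Tg$. By (2.2) the right-hand side becomes $\hat PTg-Tg-K\Delta_N$. Finally, $K\Delta_N\le P\Delta_N$. □

Iterating gives a bound for every $N$ and every starting point.

PROPOSITION 2. *Under* (A1), *for all* $N$, $k\ge1$ *and* $x=(\theta,Z)$,

$$\|\tilde P_N^k(x,\cdot)-\tilde\pi^N\|\le\|P^k(\theta,\cdot)-\pi\|+\rho^k(\theta)+|\gamma^N(x)-1|+\sum_{j=1}^kP^j\Delta_N(\theta).$$

PROOF. Let $0\le f\le1$ and $F:=\overline{\gamma f}$, so that $0\le F\le1$ and $\pi(F)=\tilde\pi^N(f)$. The operator $\hat P$ preserves inequalities and acts as $P$ on functions of $\theta$. Applying Lemma 1 to $g=f,\tilde Pf,\ldots,\tilde P^{k-1}f$ therefore gives, by induction,

$$T\tilde P^kf\ \ge\ \hat P^kTf-\sum_{j=1}^kP^j\Delta_N.\tag{3.3}$$

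Using (3.1) on both sides, and then (2.3), we obtain

$$\begin{aligned}
\tilde P^kf+|\gamma-1|+\sum_{j=1}^kP^j\Delta_N\ &\ge\ \hat P^k(\gamma f)\ =\ P^kF+\rho^k(\gamma f-F)\\
&\ge\ \tilde\pi^N(f)-\|P^k(\theta,\cdot)-\pi\|-\rho^k.
\end{aligned}$$

Take the supremum of $\tilde\pi^N(f)-\tilde P^kf(x)$ over $f$. □

The two remaining assumptions are those of [3].

(A2) For every $\theta\in\Theta$, $\|P^k(\theta,\cdot)-\pi\|\to0$ as $k\to\infty$.

(A3) For every $\theta\in\Theta$ and $s>0$, $Q_\theta^N(\lambda^N(\theta,\cdot)>s)\to0$ as $N\to\infty$.

For $\epsilon>0$ let $k(\epsilon,\theta):=\min\{k\ge1:\|P^k(\theta,\cdot)-\pi\|\le\epsilon\}$, which is finite under (A2).

THEOREM 3. *Suppose that* (A1)–(A3) *hold, and fix* $\theta_0\in\Theta$ *and* $\eta>0$. *For all sufficiently large* $N$, *simultaneously for all* $Z_0\in\mathsf Z^N$ *and* $k\ge1$,

$$\|\tilde P_N^k(\theta_0,Z_0;\cdot)-\tilde\pi^N\|\le\|P^k(\theta_0,\cdot)-\pi\|+\rho^k(\theta_0)+|\gamma^N(\theta_0,Z_0)-1|+\eta.$$

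COROLLARY 4 (Theorem 6 of [3]). *Suppose that* (A1)–(A3) *hold, and fix* $\theta_0\in\Theta$ *and* $\epsilon,\ell>0$. *There is an integer* $N(\epsilon,\ell,\theta_0)$ *such that*

$$\|\tilde P_N^k(\theta_0,Z_0;\cdot)-\tilde\pi^N\|\le(1+\ell)\epsilon+\rho^k(\theta_0)$$

*whenever* $N\ge N(\epsilon,\ell,\theta_0)$, $k\ge k(\epsilon,\theta_0)$ *and* $\lambda^N(\theta_0,Z_0)\le\ell\epsilon/4$. *In particular, the bound holds under the condition* $\lambda^N(\theta_0,Z_0)<\ell\epsilon/(24k(\epsilon,\theta_0))$ *imposed in* [3].

PROOF OF THEOREM 3. The claim is trivial if $\rho(\theta_0)=1$. Otherwise (A2) provides $n$ with

$$\|P^n(\theta_0,\cdot)-\pi\|+\rho^n(\theta_0)\le\eta/2.$$

By (A1) and the inequality $(1-\gamma)^+\le1\wedge\lambda$, for any $s>0$,

$$\Delta_N(\theta)=2Q_\theta^N((1-\gamma^N)^+)\le2s+2Q_\theta^N(\lambda^N>s).$$

So $\Delta_N\to0$ pointwise by (A3). Since $\Delta_N\le2$, dominated convergence shows that $\sum_{j=1}^nP^j\Delta_N(\theta_0)\le\eta/2$ for all large $N$.

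For such $N$ and $k\le n$, the claim follows from Proposition 2. For $k>n$ the distance to $\tilde\pi^N$ is at most its value at time $n$, which Proposition 2 bounds by $|\gamma^N(\theta_0,Z_0)-1|+\eta$. □

PROOF OF COROLLARY 4. We may assume that $\ell\epsilon\le1$, since otherwise the bound exceeds one. Then at $(\theta_0,Z_0)$ we have $|\gamma^N-1|\le e^{\lambda^N}-1\le2\lambda^N\le\ell\epsilon/2$. Also $\|P^k(\theta_0,\cdot)-\pi\|\le\epsilon$ for all $k\ge k(\epsilon,\theta_0)$. Apply Theorem 3 with $\eta=\ell\epsilon/2$. □

REMARK 1. In [3] the two chains are compared at the time $k_0=k(\epsilon,\theta_0)$. For later times, monotonicity alone would leave $\rho^{k_0}(\theta_0)$ in place of $\rho^k(\theta_0)$. The proof above gives the stated term $\rho^k(\theta_0)$ for every $k\ge k_0$.

REMARK 2. Restricting Corollary 4 to functions of $\theta$ gives Corollary 7 of [3]. For such functions one can also use $Tf\ge f$ and $\hat P^kf=P^kf$ in (3.3). This shows that the law of the $\theta$-component after $k$ steps from $x$ is within

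$$|\gamma^N(x)-1|+\sum_{j=1}^kP^j\Delta_N(\theta)$$

of $P^k(\theta,\cdot)$ in total variation. If the weights have variance at most $\sigma^2/N$ for all $\theta$, the sum is at most $k\sigma/\sqrt N$.

**4. Examples.** We check that the second and third terms in Theorem 3 are both needed. In each example $\mathsf Z=(0,1)$ and $\tilde\pi^N$ has no atoms, so the distance to equilibrium is at least the probability of not having moved.

4.1. *The rejection term.* Let $\Theta=\{0,1\}$ and $\pi=(2/3,1/3)$, and let $Q$ propose the other point with probability $2/3$ and the current point otherwise. Then $P(\theta,\cdot)=\pi$ for both values of $\theta$, and $\rho(0)=1/3$. Take $Q_\theta^N$ uniform and $\gamma^N\equiv1$. From $\theta_0=0$ the distance after $k$ steps is at least $3^{-k}=\rho^k(0)$, while the first and third terms of the bound vanish.

4.2. *The initial weight.* Let $\Theta$ be a single point, so that $r=1$, $\rho=0$ and the first term vanishes. Fix $c>1$ and let $N\ge2$. Under $Q^N$, let the first coordinate $z(1)$ have a density $q_N$ equal to $1/c$ on $(0,1/N)$ and constant on $[1/N,1)$. Let the other coordinates be independent and uniform. The importance weight $\gamma^N=1/q_N(z(1))$ satisfies (A1) and (A3).

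From a state of weight $c$, the acceptance probability is $Q^N(1\wedge(\gamma^N/c))\le1/c$. The distance after one step is therefore at least $(c-1)/c$, for every $N$. Letting $c\downarrow1$ shows that the coefficient of $|\gamma^N-1|$ in Theorem 3 cannot be reduced.

**5. Conclusion.** The finite horizon theorem rests on the fact that $w\wedge ru$ lies between $\alpha w$ and $\alpha u$. Iterating the resulting inequality bounds the extra distance to equilibrium by three quantities: the probability that the marginal chain has not moved, the error in the initial weight, and the mean error of the weights along the marginal chain. Only the last accumulates with time, and over any fixed horizon it vanishes by dominated convergence.

## REFERENCES

[1] ANDRIEU, C., LEE, A., POWER, S. and WANG, A. Q. (2022). Comparison of Markov chains via weak Poincaré inequalities with application to pseudo-marginal MCMC. *Ann. Statist.* **50** 3592–3618.

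[2] ANDRIEU, C. and VIHOLA, M. (2015). Convergence properties of pseudo-marginal Markov chain Monte Carlo algorithms. *Ann. Appl. Probab.* **25** 1030–1077.

[3] ANDRIEU, C. and ROBERTS, G. O. (2009). The pseudo-marginal approach for efficient Monte Carlo computations. *Ann. Statist.* **37** 697–725.

[4] BEAUMONT, M. A. (2003). Estimation of population growth or decline in genetically monitored populations. *Genetics* **164** 1139–1160.

[5] DELIGIANNIDIS, G., JACOB, P. E., KHRIBCH, E. M. and WANG, G. (2024). On importance sampling and independent Metropolis–Hastings with an unbounded weight function. arXiv:2411.09514.

[6] NICHOLLS, G. K., FOX, C. and MUIR WATT, A. (2012). Coupled MCMC with a randomized acceptance probability. arXiv:1205.6857.

[7] TIERNEY, L. (1998). A note on Metropolis–Hastings kernels for general state spaces. *Ann. Appl. Probab.* **8** 1–9.
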